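\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\R}{\mathbb{R}}

\title{Shot-noise solutions to the replica-mean-field \emph{ansatz}\\
for intensity-based neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replica-mean-field \emph{ansatz} describes the stationary state of an
excitatory spiking network by differential equations whose coefficients contain
the unknown firing rates. Baccelli and Taillefumier showed that it is solved by
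moment-generating functions. Their proof combines an expansion at a singular
point, an induction on derivatives, Bernstein's theorem, and a comparison with a
homogeneous network. Here, we prove their theorem with two substitutions in an
integral. The first identifies the solution as the moment-generating function of
an explicit Poisson shot noise. The second, a rescaling of time, shows that the
rate-transfer function is strictly sublinear and so has a fixed point. The same
rescaling proves that the firing rates are unique, as Baccelli and Taillefumier
conjectured, and that their iteration scheme always converges.
\end{abstract}

\section{Introduction}

In a linear Galves--L\"ocherbach (LGL) network, each neuron fires with a
stochastic intensity that rises with incoming spikes, relaxes between spikes,
and resets after firing \cite{GL,BT}. Correlations make the stationary law of
such a network hard to compute. The replica-mean-field (RMF) approach of
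Baccelli and Taillefumier \cite{BT} replaces the inputs of each neuron by
independent Poisson streams, without shrinking the synaptic weights. This leads
to the RMF \emph{ansatz}, which consists of one ordinary differential equation
(ODE) for the moment-generating function (MGF) of each intensity. The main
result of \cite{BT}, Theorem~3.8 there, states that these ODEs are solved by
MGFs, gives an integral formula for them, and specifies the firing rates by
self-consistency equations.

Here, we give a short proof of that theorem, for all admissible parameters, by
writing down the random variables. Apart from standard facts of analysis, the
proof uses only the exponential formula for a Poisson process.

The idea is visible in the counting-neuron model, which has $K$ neurons, a
common weight $\mu$, a common base rate $b$, and no relaxation. Given a trial
firing rate $\beta>0$, draw a time $T$ with density proportional to
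\[
S(t)=\exp\Big(-bt-(K-1)\beta\int_0^t(1-e^{-\mu s})\,ds\Big),
\]
and then a Poisson variable $C$ with mean $(K-1)\beta\int_0^Te^{-\mu s}ds$. We
will see that the MGF of $b+\mu C$ solves the \emph{ansatz} as soon as
$\beta\int_0^\infty S=1$. Measuring time in units of $1/\beta$ gives
\[
\beta\int_0^\infty S(t)\,dt=\int_0^\infty
\exp\Big(-\frac{bt}{\beta}-(K-1)\int_0^t(1-e^{-\mu s/\beta})\,ds\Big)dt ,
\]
which increases continuously and strictly from $0$ to $\infty$ with $\beta$. So
exactly one rate is self-consistent. Both steps carry over to heterogeneous
networks with relaxation.

\medskip\noindent{\bf Methodology.}
There are two things to prove: the solution of each ODE is an MGF, and the rates
can be chosen consistently. For the first, \cite[Section~5.2]{BT} establishes
smoothness at the singular point of the ODE, proves by induction that all
derivatives are positive, and applies Bernstein's theorem. We start from a random
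variable instead, so positivity is built in and smoothness follows from
finiteness of the MGF. For the second, \cite{BT} bounds the network by a
counting-neuron model, which is analyzed through series for the incomplete Gamma
function. We replace that analysis by the change of variable $t\mapsto t/c$.

\medskip\noindent{\bf Applications.}
Uniqueness of the firing rates is proved in \cite{BT} for the counting-neuron
model and conjectured in general. Convergence of the fixed-point iteration is
reported there as a numerical observation. Both follow from our change of
variable in a few lines.

\medskip\noindent{\bf Structure.}
Section~\ref{sec:frame} recalls the \emph{ansatz} and fixes notation.
Section~\ref{sec:sol} states the theorem and defines the random variables.
Section~\ref{sec:app} states the uniqueness and convergence results. The proofs
are in Section~\ref{sec:proof}, and Section~\ref{sec:future} mentions two further
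questions.

\medskip\noindent{\bf Related work.}
The closest work is \cite{BT} itself. From it we take the integral formula, the
change of variable $\varphi_i$ below, and the plan of iterating a monotone rate
map, but we assume none of its results. Our construction is prompted by
\cite[Remark~3.10]{BT}, which notes that the integrand of the self-consistency
equations is the interspike survival function of a Poisson-driven neuron.
Averaging over the time since the last spike is the classical inversion formula
of Palm calculus \cite{BB}. A proof along those lines would construct the
stationary neuron, control its exponential moments, derive the ODE by rate
conservation, and solve it, after which a fixed point would still have to be
found. Our proof involves no dynamics. In \cite{BT2}, which extends the theory to
pairs of neurons, solutions to the self-consistency equations are deduced from
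the existence of RMF limits. Convergence of the replica dynamics is proved in
\cite{Dav,AD}, and models with inhibition are treated in \cite{YT,Pap}.

For vanishing synaptic weights, invariant laws are found in \cite{FL,CTV} by
freezing the input and solving a scalar equation, which \cite{FL} does by a
monotonicity argument akin to the one displayed above. The deduction of
uniqueness and convergence from monotonicity and strict sublinearity is due to
Krasnosel'ski\u{\i} \cite{Kra}; see also Yates \cite{Yat}. What we add is the
explicit representation \eqref{eq:Z} and the scaling identity \eqref{eq:scale},
which we have not found in the literature.

\section{Replica-mean-field framework}\label{sec:frame}

In this section, we state the equations to be solved (Section~\ref{sec:ansatz})
and introduce the functions that enter their solution (Section~\ref{sec:aux}).

\subsection{The \emph{ansatz} for linear Galves--L\"ocherbach models}
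\label{sec:ansatz}

An LGL relaxing model with $K$ neurons is given by relaxation times
$0<\tau_i<\infty$, base rates $b_i>0$, reset values $0\le r_i\le b_i$, and
synaptic weights $\mu_{ij}\ge0$, where $1\le i\ne j\le K$. We write
$\R_+=[0,\infty)$ and compare vectors coordinatewise.

\begin{definition}[\cite{BT}]
The RMF \emph{ansatz} is the following system for rates $\bm\beta\in\R_+^K$ and
functions $L_1,\dots,L_K$ on $\R$:
\begin{equation}\label{eq:ansatz}
\Big(1+\frac u{\tau_i}\Big)L_i'(u)=\psi_i(u)L_i(u)+\beta_ie^{ur_i},
\qquad
\psi_i(u)=\frac{ub_i}{\tau_i}+\sum_{j\ne i}\beta_j\big(e^{u\mu_{ij}}-1\big).
\end{equation}
\end{definition}

\subsection{Rate-transfer functions}\label{sec:aux}

Let $\varphi_i(x)=\tau_i(e^{x/\tau_i}-1)$. This function maps $\R$ increasingly
onto $(-\tau_i,\infty)$, and $\varphi_i'=1+\varphi_i/\tau_i$. The auxiliary
functions of \cite{BT} are
\[
l_i(x)=r_i\varphi_i(x),\qquad h_i(x)=b_i\big(\varphi_i(x)-x\big),\qquad
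h_{ij}(x)=\int_0^x\big(e^{\mu_{ij}\varphi_i(y)}-1\big)\,dy .
\]
When $\mu_{ij}>0$, the relation $\mathrm{Ei}'(z)=e^z/z$ gives the form used
there,
\[
h_{ij}(x)=\tau_ie^{-\tau_i\mu_{ij}}
\big(\mathrm{Ei}(\tau_i\mu_{ij}e^{x/\tau_i})-\mathrm{Ei}(\tau_i\mu_{ij})\big)-x .
\]
Given $\bm\beta\in\R_+^K$, set $H_i=h_i+\sum_{j\ne i}\beta_jh_{ij}$, so that
$H_i(0)=0$ and $H_i'=\psi_i\circ\varphi_i$. For $t\ge0$, set
$S_i(t)=e^{l_i(-t)-H_i(-t)}$. Then
\begin{equation}\label{eq:S}
\ln S_i(t)=r_i\varphi_i(-t)+\int_0^t\psi_i\big(\varphi_i(-s)\big)\,ds
=-\int_0^t\Big(a_i(s)+\sum_{j\ne i}\beta_jq_{ij}(s)\Big)ds ,
\end{equation}
where
\[
a_i(s)=r_ie^{-s/\tau_i}+b_i\big(1-e^{-s/\tau_i}\big),\qquad
q_{ij}(s)=1-e^{\mu_{ij}\varphi_i(-s)} .
\]
The functions $a_i$ and $q_{ij}$ are continuous and nondecreasing, with
$0<a_i(s)\le b_i$ for $s>0$ and $q_{ij}(0)=0$. By \eqref{eq:S}, we have
$0<S_i(t)\le e^{-b_i(t-\tau_i)}$, so we may define the rate-transfer functions
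\begin{equation}\label{eq:F}
F_i(\bm\beta)=\Big(\int_0^\infty S_i(t)\,dt\Big)^{-1}\in(0,\infty).
\end{equation}
The map $\bm F=(F_1,\dots,F_K)$ is nondecreasing on $\R_+^K$ by \eqref{eq:S}, and
continuous by dominated convergence.

\section{Explicit solutions for replica-mean-field models}\label{sec:sol}

In this section, we state the theorem of Baccelli and Taillefumier
(Section~\ref{sec:thm}) and define the random variables that prove it
(Section~\ref{sec:shot}).

\subsection{The relaxing model}\label{sec:thm}

\begin{theorem}[{\cite[Theorem~3.8]{BT}}]\label{th:main}
Every LGL relaxing model admits rates $\bm\beta\in(0,\infty)^K$ and independent
nonnegative random variables $\Lambda_1,\dots,\Lambda_K$ whose MGFs
$L_i(u)=\Exp{e^{u\Lambda_i}}$ are finite and solve \eqref{eq:ansatz} on all of
$\R$. For every real $x$,
\begin{equation}\label{eq:MGF}
L_i\big(\varphi_i(x)\big)=\beta_i\int_{-\infty}^x
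\exp\bigg(\Big[h_i+\sum_{j\ne i}\beta_jh_{ij}\Big]_v^x+l_i(v)\bigg)dv .
\end{equation}
Moreover, $\Exp{\Lambda_i}=\beta_i$, and
\begin{equation}\label{eq:self}
\frac1{\beta_i}=\int_{-\infty}^0
\exp\bigg(-h_i(v)-\sum_{j\ne i}\beta_jh_{ij}(v)+l_i(v)\bigg)dv,
\qquad 1\le i\le K .
\end{equation}
\end{theorem}

In our notation, \eqref{eq:self} reads $\bm\beta=\bm F(\bm\beta)$.

\begin{remark}
In the arXiv version of \cite{BT}, the left-hand side of \eqref{eq:MGF} is
printed without $\varphi_i$. This is a slip of notation: the proof there changes
variables by $\varphi_i$ and keeps the old name for the endpoint. The correction
is necessary. For a neuron with no inputs and $r_i=b_i$, we have $\beta_i=b_i$,
the solution of \eqref{eq:ansatz} is $L_i(u)=e^{b_iu}$, and the right-hand side
of \eqref{eq:MGF} is $e^{b_i\varphi_i(x)}$. Equation \eqref{eq:self} is
unaffected because $\varphi_i(0)=0$. A formula for $L_i(u)$ that also covers
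$u\le-\tau_i$ is given in \eqref{eq:allu}.
\end{remark}

\subsection{The shot-noise representation}\label{sec:shot}

Given $\bm\beta\in\R_+^K$, take mutually independent random times $T_i$ and
Poisson processes $\Pi_{ij}$, $j\ne i$, on $(0,\infty)$, where $T_i$ has density
$F_i(\bm\beta)S_i(t)$ and $\Pi_{ij}$ has intensity
$\beta_je^{\mu_{ij}\varphi_i(-s)}$. Define
\begin{equation}\label{eq:Z}
\Lambda_i=Z_i(T_i),\qquad
Z_i(t)=a_i(t)+\sum_{j\ne i}\ \sum_{s\in\Pi_{ij},\,s\le t}\mu_{ij}e^{-s/\tau_i}.
\end{equation}
The sums are almost surely finite, and the $\Lambda_i$ are independent and
nonnegative. They are the variables of Theorem~\ref{th:main} when $\bm\beta$ is a
fixed point of $\bm F$.

\begin{remark}
The following picture explains \eqref{eq:Z}, although no proof relies on it. The
time $T_i$ is the time since neuron $i$ last fired, and $a_i$ is its intensity in
the absence of inputs. An input received from neuron $j$ a time $s$ ago has added
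$-\mu_{ij}\varphi_i(-s)$ to the integrated intensity. It has therefore failed to
trigger a spike with probability $e^{\mu_{ij}\varphi_i(-s)}$, and $\Pi_{ij}$
lists the ages of such inputs.
\end{remark}

\section{Application to the computation of firing rates}\label{sec:app}

In this section, we record what the proof of Theorem~\ref{th:main} yields beyond
existence. No smallness or connectivity condition is imposed on the weights.

\begin{theorem}\label{th:unique}
For every LGL relaxing model:
\begin{itemize}
\item[$(i)$] The system \eqref{eq:self} has exactly one solution $\bm\beta^*$ in
$(0,\infty)^K$, and the iterates $\bm F^n(\bm\beta)$ converge to $\bm\beta^*$ for
every $\bm\beta\in\R_+^K$.
\item[$(ii)$] If MGFs $L_1,\dots,L_K$, finite on $\R$, solve \eqref{eq:ansatz}
for some $\bm\beta\in\R_+^K$, then $\bm\beta=\bm\beta^*$ and they are the MGFs of
the variables \eqref{eq:Z}.
\end{itemize}
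\end{theorem}

\section{Proofs}\label{sec:proof}

Section~\ref{sec:p1} computes the MGF of \eqref{eq:Z} for arbitrary input rates,
and Section~\ref{sec:p2} finds self-consistent rates. Together they prove
Theorem~\ref{th:main}. Section~\ref{sec:p3} is needed only for
Theorem~\ref{th:unique}.

\subsection{Generating function of the shot noise}\label{sec:p1}

We use the exponential formula \cite[Section~3.2]{Kin}: if $\Pi$ is a Poisson
process on $(0,t]$ with bounded intensity $\rho$, and $f$ is bounded and
measurable, then
\begin{equation}\label{eq:campbell}
\ln\Exp{e^{\sum_{s\in\Pi}f(s)}}=\int_0^t\big(e^{f(s)}-1\big)\rho(s)\,ds .
\end{equation}

\begin{proposition}\label{prop:mgf}
For every $\bm\beta\in\R_+^K$, the MGF $L_i$ of $\Lambda_i$ is finite on $\R$ and
satisfies \eqref{eq:MGF} and \eqref{eq:ansatz} with $F_i(\bm\beta)$ in place of
$\beta_i$.
\end{proposition}

\begin{proof}
We drop the index $i$, and write $\mu_j=\mu_{ij}$ and $F=F_i(\bm\beta)$.

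$i)$ \emph{Integral formula.} For $u\in\R$, set $u_s=\varphi(-s)+ue^{-s/\tau}$.
By \eqref{eq:campbell}, and then by the definitions of $a$ and $\psi$,
\begin{align*}
\ln\Exp{e^{uZ(t)}}
&=ua(t)+\sum_{j\ne i}\beta_j\int_0^t
\big(e^{\mu_ju_s}-e^{\mu_j\varphi(-s)}\big)\,ds\\
&=r\big(u_t-\varphi(-t)\big)
+\int_0^t\big(\psi(u_s)-\psi(\varphi(-s))\big)\,ds .
\end{align*}
By \eqref{eq:S}, the subtracted terms in the last line add up to $\ln S(t)$.
Since $T$ is independent of $Z$ and has density $FS$, the factor $S(t)$ cancels:
\begin{equation}\label{eq:allu}
L(u)=F\int_0^\infty S(t)\,\Exp{e^{uZ(t)}}dt
=F\int_0^\infty\exp\Big(ru_t+\int_0^t\psi(u_s)\,ds\Big)dt .
\end{equation}
If $u=\varphi(x)$, then $u_s=\varphi(x-s)$, and the exponent equals
$l(x-t)+H(x)-H(x-t)$. Substituting $v=x-t$ gives the required formula,
\begin{equation}\label{eq:key}
L\big(\varphi(x)\big)=Fe^{H(x)}\int_{-\infty}^xe^{l(v)-H(v)}\,dv .
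\end{equation}

$ii)$ \emph{Differential equation.} The integral in \eqref{eq:key} is finite,
because its integrand is continuous and equals $S(-v)$ for $v\le0$. So $L$ is
finite on $(-\tau,\infty)$, and hence on $\R$ since $\Lambda\ge0$. An MGF that is
finite on $\R$ is analytic. Differentiating \eqref{eq:key} in $x$ gives
\[
\Big(1+\frac u\tau\Big)L'(u)=\psi(u)L(u)+Fe^{ur}
\]
for $u=\varphi(x)>-\tau$. Both sides are analytic, so they agree on $\R$.
\end{proof}

\subsection{Existence of self-consistent rates}\label{sec:p2}

\begin{lemma}\label{lm:scale}
For all $i$ and $\bm\beta\in\R_+^K$, the ratio $F_i(c\bm\beta)/c$ is strictly
decreasing in $c>0$ and tends to $0$ as $c\to\infty$.
\end{lemma}

\begin{proof}
Replacing $(s,t)$ by $(s/c,t/c)$ in \eqref{eq:S} and \eqref{eq:F} gives
\begin{equation}\label{eq:scale}
\frac c{F_i(c\bm\beta)}=\int_0^\infty\exp\bigg(-\int_0^t
\Big[\frac{a_i(s/c)}c+\sum_{j\ne i}\beta_jq_{ij}(s/c)\Big]ds\bigg)dt .
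\end{equation}
For each $s>0$, the bracket decreases strictly to $0$ as $c$ increases to
$\infty$, by the properties of $a_i$ and $q_{ij}$ listed after \eqref{eq:S}.
Hence, for each $t>0$, the exponential increases strictly to $1$. By monotone
convergence, its integral increases strictly to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\bm1=(1,\dots,1)$. By Lemma~\ref{lm:scale}, $\bm F(c\bm1)\le c\bm1$ for
large $c$. As $\bm F$ is nondecreasing and $\bm F(\bm0)\ge\bm0$, the iterates
$\bm F^n(\bm0)$ are nondecreasing and bounded by $c\bm1$. By continuity, their
limit satisfies $\bm\beta=\bm F(\bm\beta)\in(0,\infty)^K$, which is
\eqref{eq:self}. For this $\bm\beta$, Proposition~\ref{prop:mgf} shows that the
independent variables \eqref{eq:Z} satisfy \eqref{eq:ansatz} and \eqref{eq:MGF}.
Setting $u=0$ in \eqref{eq:ansatz} gives $\Exp{\Lambda_i}=L_i'(0)=\beta_i$.
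\end{proof}

\subsection{Uniqueness and convergence}\label{sec:p3}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
$i)$ \emph{Rates.} We follow the classical argument of \cite{Kra,Yat}. Let
$\bm\beta$ and $\bm\beta'$ be fixed points of $\bm F$, and let
$c=\max_j\beta_j'/\beta_j$ be attained at $j=i$. If $c>1$, monotonicity and
Lemma~\ref{lm:scale} give the contradiction
\[
\beta_i'=F_i(\bm\beta')\le F_i(c\bm\beta)<cF_i(\bm\beta)=c\beta_i=\beta_i' .
\]
So $\bm\beta'\le\bm\beta$, and equality follows by symmetry. Next, given any
$\bm\beta\in\R_+^K$, choose $c$ so large that $\bm\beta\le c\bm1$ and
$\bm F(c\bm1)\le c\bm1$. Then
$\bm F^n(\bm0)\le\bm F^n(\bm\beta)\le\bm F^n(c\bm1)$. The two outer sequences are
monotone and bounded, so each converges to a fixed point, which must be
$\bm\beta^*$.

$ii)$ \emph{Laws.} By \eqref{eq:ansatz}, the function
$e^{-H_i(x)}L_i(\varphi_i(x))$ has derivative $\beta_ie^{l_i(x)-H_i(x)}$. It
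tends to $0$ as $x\to-\infty$, because $L_i(\varphi_i(x))\to L_i(-\tau_i)$ and
$e^{-H_i(x)}\le e^{r_i\tau_i}S_i(-x)\to0$. Integrating gives \eqref{eq:MGF}, and
taking $x=0$ gives \eqref{eq:self}. Hence $\bm\beta=\bm\beta^*$. Then
\eqref{eq:MGF} determines $L_i$ on $(-\tau_i,\infty)$, and so on $\R$ by
analyticity.
\end{proof}

\begin{remark}
Neurons without relaxation correspond to $1/\tau_i=0$, $\varphi_i(x)=x$, and
$r_i=b_i$. For them, $a_i=b_i$ and $S_i(t)\le e^{-b_it}$. With these conventions,
the proofs of Theorem~\ref{th:main} and Theorem~\ref{th:unique}$(i)$ are
unchanged. This covers the counting-synapse model of \cite{BT} and the example in
the introduction.
\end{remark}

\section{Future directions}\label{sec:future}

Our results concern the stationary equations. Theorem~\ref{th:unique} does not
say whether the time-dependent Poisson-driven dynamics of \cite{Dav} approach the
stationary solution. For nonlinear firing functions, the simulations in
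\cite{CTV} indicate that a unique invariant law can coexist with oscillations. A
second question is whether the pair models of \cite{BT2} obey an analogue of
\eqref{eq:scale}. There, a spike resets only one of the two neurons, so the
transfer function is no longer given by a single survival function.

\begin{thebibliography}{99}

\bibitem{AD}
{\sc D.~Avitabile and M.~Davydov}, {\em Poisson Hypothesis and large-population
limit for networks of spiking neurons}, arXiv:2502.03379, 2025.

\bibitem{BB}
{\sc F.~Baccelli and P.~Br\'emaud}, {\em Elements of Queueing Theory}, 2nd ed.,
Springer, Berlin, 2003.

\bibitem{BT}
{\sc F.~Baccelli and T.~Taillefumier}, {\em Replica-mean-field limits for
intensity-based neural networks}, SIAM J. Appl. Dyn. Syst., 18 (2019),
pp.~1756--1797. Numbering refers to arXiv:1902.03504.

\bibitem{BT2}
{\sc F.~Baccelli and T.~Taillefumier}, {\em The pair-replica-mean-field limit for
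intensity-based neural networks}, SIAM J. Appl. Dyn. Syst., 20 (2021),
pp.~165--207.

\bibitem{CTV}
{\sc Q.~Cormier, E.~Tanr\'e, and R.~Veltz}, {\em Long time behavior of a
mean-field model of interacting neurons}, Stochastic Process. Appl., 130 (2020),
pp.~2553--2595.

\bibitem{Dav}
{\sc M.~Davydov}, {\em Propagation of chaos and Poisson Hypothesis for replica
mean-field models of intensity-based neural networks}, Ann. Appl. Probab., 34
(2024), pp.~2107--2135.

\bibitem{FL}
{\sc N.~Fournier and E.~L\"ocherbach}, {\em On a toy model of interacting
neurons}, Ann. Inst. Henri Poincar\'e Probab. Stat., 52 (2016), pp.~1844--1876.

\bibitem{GL}
{\sc A.~Galves and E.~L\"ocherbach}, {\em Infinite systems of interacting chains
with memory of variable length---a stochastic model for biological neural nets},
J. Stat. Phys., 151 (2013), pp.~896--921.

\bibitem{Kin}
{\sc J.~F.~C. Kingman}, {\em Poisson Processes}, Oxford University Press, 1993.

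\bibitem{Kra}
{\sc M.~A. Krasnosel'ski\u{\i}}, {\em Positive Solutions of Operator Equations},
Noordhoff, Groningen, 1964.

\bibitem{Pap}
{\sc I.~Papageorgiou}, {\em Replica mean field limits for neural networks with
excitatory and inhibitory activity}, Probab. Math. Statist., 45 (2025),
pp.~33--51.

\bibitem{Yat}
{\sc R.~D. Yates}, {\em A framework for uplink power control in cellular radio
systems}, IEEE J. Sel. Areas Commun., 13 (1995), pp.~1341--1347.

\bibitem{YT}
{\sc L.~Yu and T.~Taillefumier}, {\em Metastable spiking networks in the
replica-mean-field limit}, arXiv:2105.01223, 2021.

\end{thebibliography}
\end{document}
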